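\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\overline{\partial}}

\title{A flatness theorem along foliations and the Chern numbers of nef vector bundles on non-K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Demailly, Peternell and Schneider proved that a nef vector bundle on a compact K\"ahler manifold satisfies the Fulton--Lazarsfeld inequalities, and that it is an iterated extension of unitary flat bundles if its determinant is Hermitian flat. The second statement is now known on every compact complex manifold, but the first is not. We prove a foliated form of the second statement, with no K\"ahler hypothesis. If the determinant of a nef bundle is flat along a Riemannian holomorphic foliation, then after invariant blow-ups the bundle is an iterated extension of bundles with flat holomorphic partial connections of bounded holonomy. We deduce the Fulton--Lazarsfeld inequalities for all nef bundles on compact homogeneous manifolds and on Vaisman manifolds. We also obtain them on an arbitrary compact complex manifold when the determinant has semipositive curvature with holomorphic kernel.
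\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a compact connected complex manifold of dimension $n$, and let $\omega$ be a Hermitian form on it. A holomorphic line bundle on $X$ is \emph{nef} if for every $\epsilon>0$ it has a smooth metric with curvature at least $-\epsilon\omega$. A holomorphic vector bundle $E$ is nef if $\OO_{\mathbb P(E)}(1)$ is so. It is \emph{numerically flat} if, in addition, $\det E$ is Hermitian flat.

Demailly, Peternell and Schneider proved two basic theorems on nef bundles over compact K\"ahler manifolds. The first extends the inequalities of Fulton and Lazarsfeld \cite{FL}. It says that
\begin{equation}\label{FL}
\int_Y s_\lambda(E)\ \geq\ 0
\end{equation}
for every irreducible analytic subset $Y\subset X$ and every Schur polynomial $s_\lambda$ of degree $\dim Y$ in the Chern classes \cite[Theorem 2.5]{DPS}. The second says that a numerically flat bundle has a filtration by subbundles with unitary flat quotients \cite[Theorem 1.18]{DPS}.

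On many non-K\"ahler manifolds, every nef line bundle is flat along the leaves of some foliation. By a \emph{foliation} we mean a nonzero involutive holomorphic subbundle $\F\subset TX$. It is \emph{Riemannian} if $TX/\F$ has a smooth Hermitian metric invariant under holonomy. A subset of $X$ is \emph{invariant} if it is a union of leaves. The foliation lifts to the blow-up of $X$ along an invariant submanifold, and a finite composition of such blow-ups is called an \emph{invariant modification}. A \emph{foliated bundle} is a holomorphic vector bundle with a flat holomorphic partial connection along $\F$. It has \emph{bounded holonomy} if the parallel transports along all paths contained in leaves are uniformly bounded with respect to a smooth Hermitian metric.

The main result of this paper is the following.

\begin{theorem}\label{main}
Let $X$ be a compact complex manifold with a Riemannian foliation $\F$ of codimension $q$. Let $E$ be a nef vector bundle on $X$ such that $\det E$ has a smooth Hermitian metric which is flat on every leaf. Then there are an invariant modification $\pi:X'\longrightarrow X$ and a filtration by holomorphic subbundles
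$$
0=E_0\subset E_1\subset\cdots\subset E_m=\pi^*E
$$
such that each $E_i/E_{i-1}$ is a foliated bundle with bounded holonomy. Every homogeneous polynomial of degree greater than $q$ in the Chern classes of $E$ vanishes in $H^*(X,\mathbb R)$.
\end{theorem}

It has the following consequence for the inequalities \eqref{FL}.

\begin{theorem}\label{second}
Let $E$ be a nef vector bundle on a compact complex manifold $X$. Assume one of the following:
\begin{enumerate}
\item[\rm(1)] $\det E$ has a smooth metric with semipositive curvature whose kernel is a holomorphic subbundle of $TX$;
\item[\rm(2)] $X$ is homogeneous;
\item[\rm(3)] $X$ has a smooth $d$-exact semipositive $(1,1)$-form whose kernel is a holomorphic line subbundle of $TX$.
\end{enumerate}
Then \eqref{FL} holds for every irreducible analytic subset $Y\subset X$ of positive dimension. If $Y$ is not Moishezon, then all Chern numbers of $E|_Y$ are zero. In case {\rm(3)} they are zero for every such $Y$.
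\end{theorem}

Condition (3) holds on the Calabi--Eckmann manifolds and on all compact Vaisman manifolds, including the diagonal Hopf manifolds; see \cite{OV} for Vaisman manifolds.

When $\F=TX$, there is nothing to blow up, and Theorem \ref{main} is the filtration theorem for numerically flat bundles. Biswas and Pingali extended that theorem to Gauduchon astheno-K\"ahler manifolds under the assumption $c_2(E)=0$, as a step in their characterization of finite bundles \cite{BP}. Li, Nie and Zhang removed the assumption on $c_2$ \cite{LNZ}. Cao, Deng and Matsumura recently proved it on all compact complex manifolds \cite[Theorem 1.3]{CDM}. In a related direction, Verbitsky proved equivariance theorems for stable bundles on positive elliptic fibrations and on diagonal Hopf manifolds of dimension at least three \cite{Ve1}, \cite{Ve2}. These works use stability and Hermite--Einstein metrics, which play no role here.

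The K\"ahler proof of \eqref{FL} depends on bounds for the Monge--Amp\`ere masses of almost positive curvature forms. Xia and Zhang have shown that such masses can be unbounded even on the Hopf threefold \cite{XZ}. Theorem \ref{second} covers that manifold. It does not settle \eqref{FL} on an arbitrary compact complex manifold, and to our knowledge that question remains open.

Three earlier ideas are adapted in the proof. A subsheaf is extracted from a limit of almost semipositive metrics, as in \cite{CDM}, although our construction is different. The optimal Ohsawa--Takegoshi theorem turns flatness of a determinant into flatness of a bundle, as in \cite{CP} and \cite{HPS}. Finally, Proposition \ref{zeros} is a foliated version of the nonvanishing result \cite[Proposition 1.16]{DPS}.

\section{Plurisubharmonic weights along a foliation}\label{s2}

Let $p$ be the rank of $\F$, and let $\Delta$ be the unit disc. A \emph{chart} is a coordinate neighborhood $U=\Delta^p\times\Delta^q$, with coordinates $(x,y)$ defined near $\overline U$, in which $\F$ is spanned by the $\partial/\partial x_i$. The sets $\Delta^p\times\{y\}$ are the \emph{plaques}. A foliated bundle has holomorphic frames on charts that are parallel along $\F$, and their transition matrices are independent of $x$. Conversely, such a system of frames defines a foliated bundle.

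We shall use two standard facts.

\smallskip
\noindent(A) Consider the submodule of $\OO^k$ generated by finitely many sections and all their derivatives in $x$. It is coherent, by the strong Noetherian property. Near $x=0$ it is generated by sections independent of $x$, namely the Taylor coefficients in $x$ of the given sections. Both inclusions follow from Taylor's formula, because the sections of a coherent submodule of $\OO^k$ are closed under locally uniform limits.

\smallskip
\noindent(B) The canonical embedded resolution of an invariant analytic subset is an invariant modification. So is the canonical principalization of a nonzero coherent ideal which is locally generated by functions of $y$. Indeed, these constructions commute with local isomorphisms \cite{BM}, \cite{Wl}, and hence with translations in $x$. Also, the irreducible components of an invariant analytic subset are invariant.

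\smallskip
It is convenient to replace the Riemannian condition by a weaker one that passes easily to blow-ups. A \emph{slide} over an open set $\Omega\subset X$ is a continuous map $\Gamma:[0,1]\times\Omega\to X$ such that $\Gamma(0,\cdot)$ is the inclusion, each path $\Gamma(\cdot,z)$ lies in a leaf, and the \emph{end map} $\Gamma(1,\cdot)$ is holomorphic. In a foliated bundle, the parallel transport along $\Gamma(\cdot,z)$ is holomorphic in $z$, since it is locally a finite product of transition matrices.

We call $\F$ \emph{normal} if the following holds for every sequence of paths $\gamma_j$ in leaves, with initial points $a_j\to a$ and terminal points $b_j\to b$. After passing to a subsequence, there are slides $\Gamma_j$ over one neighborhood $\Omega$ of $a$ such that
\begin{itemize}
\item $\Gamma_j(\cdot,a_j)$ is homotopic to $\gamma_j$ in its leaf, with fixed endpoints, and
\item the end maps $g_j$ converge uniformly on $\Omega$ to an injective holomorphic map $g$.
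\end{itemize}
Note that $g(a)=b$. After shrinking $\Omega$ we may assume that the $g_j$ are injective, and that $g_j^{-1}\to g^{-1}$ near $b$.

\begin{lemma}\label{normal}
A Riemannian foliation on a compact manifold is normal. If $\F$ is normal, then so are the induced foliations on
\begin{enumerate}
\item[\rm(1)] an invariant compact complex submanifold,
\item[\rm(2)] an invariant modification, and
\item[\rm(3)] the bundle of lines in a foliated bundle with bounded holonomy.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\F$ is Riemannian, and choose a bundle-like metric \cite[Chapter 3]{Mo}. Let $\gamma$ be a path in a leaf. Let $\xi_t$ be the transport along $\gamma$, by the linear holonomy, of a vector $\xi$ normal to the leaf at $\gamma(0)$. Then $|\xi_t|=|\xi|$. There is a $\delta>0$, independent of $\gamma$, such that $t\mapsto\exp(\xi_t)$ is a path in a leaf whenever $|\xi|<\delta$.

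These paths define the holonomy maps $\eta_j$ of the $\gamma_j$ on a fixed neighborhood of $y(a)$ in the transversal. The $\eta_j$ are holomorphic local isometries. So a subsequence converges to a holomorphic local isometry, which is injective near $y(a)$. Adding segments in plaques at both ends, we get slides with end maps
$$
(x,y)\longmapsto \big(x-x(a_j)+x(b_j),\ \eta_j(y)\big).
$$
Hence $\F$ is normal.

Statement (1) follows by restricting slides. For (2), it is enough to consider the blow-up along one invariant submanifold $C$. Paths in leaves, their homotopies, and slides all lift uniquely. Each $g_j$ and each $g_j^{-1}$ preserves $C$, and therefore so do $g$ and $g^{-1}$. Thus these maps lift to the blow-up, and the lifts of the $g_j$ converge locally uniformly to the lift of $g$. They are the end maps of the lifted slides.

In (3), slides are lifted by parallel transport. The transport matrices are holomorphic and uniformly bounded, as are their inverses. The assertion follows from Montel's theorem.
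\end{proof}

From now until the end of Section \ref{s4}, all foliations are normal and live on compact connected manifolds.

\begin{lemma}\label{liouville}
Let $u:X\to[-\infty,\infty)$ be upper semicontinuous, and suppose that on each plaque it is either plurisubharmonic or identically $-\infty$. Then $u$ is constant on each leaf.
\end{lemma}

\begin{proof}
Let $K$ be the closure of the leaf through $a$, and take $b\in K$. Apply normality to paths from $a$ to points $b_j\to b$. The points $g_j^{-1}(b)$ lie on the leaf through $b$ and converge to $a$. Therefore every leaf in $K$ is dense in $K$.

Choose $b$ so that $u(b)=\max_Ku$. By the maximum principle, $u$ equals $u(b)$ on the leaf through $b$. Upper semicontinuity then gives $u\geq u(b)$ on $K$.
\end{proof}

\begin{lemma}\label{bounded}
Let $G$ be a foliated bundle with a measurable Hermitian metric defined almost everywhere. Suppose that in every parallel holomorphic frame the Gram matrix $Q$ of this metric is almost everywhere equal to a function of $y$, and that $\log\|Q\|$ and $\log\|Q^{-1}\|$ are locally integrable. Then $G$ has bounded holonomy.
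\end{lemma}

\begin{proof}
Otherwise there are paths $\gamma_j$ whose parallel transports have norms tending to infinity. We may assume that their endpoints converge, and that we have slides as in the definition of normality. Let $Q$ and $Q'$ be the Gram matrices in fixed parallel frames near $a$ and $b$. Let $A_j(z)$ be the matrix of the parallel transport along $\Gamma_j(\cdot,z)$. It is an isometry for almost every $z$, so
$$
2\log\|A_j\|\ \leq\ \log\|Q\|+\log\|Q'^{-1}\|\circ g_j\quad\text{almost everywhere.}
$$
On a fixed neighborhood of $a$, the $g_j$ are injective and their Jacobians are bounded away from zero. So the right side is bounded in $L^1$ there. The left side is plurisubharmonic, and hence it is bounded above at the points $a_j$. This is a contradiction.
\end{proof}

For example, if $D$ is an invariant divisor, then its local equations in $y$ make $\OO(-D)$ a foliated bundle. Applying Lemma \ref{bounded} to the absolute value of functions shows that it has bounded holonomy.

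The \emph{weight} of a metric on a line bundle, in a local frame $e$, is the function $\varphi$ defined by $|e|^2=e^{-\varphi}$. A \emph{psh weight} is a possibly singular metric whose local weights are plurisubharmonic and not identically $-\infty$. Lelong numbers are normalized so that $\log|z|^2$ has Lelong number $1$ at the origin. For the basic results on Lelong numbers and multiplier ideals we refer to \cite{De}.

\begin{lemma}\label{weights}
Let $\varphi$ be a psh weight on a line bundle $L$. Assume one of the following:
\begin{enumerate}
\item[\rm(a)] $L$ has a smooth metric which is flat on every leaf;
\item[\rm(b)] $L$ is a foliated bundle with bounded holonomy;
\item[\rm(c)] $\ddb\varphi$ vanishes along $\F$, meaning that $\partial^2\varphi/\partial x_i\partial\overline x_j=0$ in every chart.
\end{enumerate}
Then on each chart $L$ has a holomorphic frame in which $\varphi$ is independent of $x$. These frames make $L$ a foliated bundle with bounded holonomy. The set where the Lelong number of $\varphi$ is at least $1$ is a proper invariant analytic subset.
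\end{lemma}

\begin{proof}
In cases (a) and (b), the bundle $L$ has a locally bounded, lower semicontinuous weight $\varphi_0$ which is pluriharmonic on plaques. This is clear in case (a). In case (b), fix a smooth metric on $L^*$ and set
$$
\varphi_0=\log\sup_\gamma|P_\gamma e^*|^2,
$$
where $P_\gamma$ is the parallel transport and $\gamma$ runs over the paths in the leaf that start at the given point. By Lemma \ref{liouville}, the global function $\varphi-\varphi_0$ is constant on leaves. So $\varphi$ is pluriharmonic on almost every plaque, and (c) holds.

Assume (c). As $\ddb\varphi$ is a positive current, its mixed coefficients $\partial^2\varphi/\partial x_i\partial\overline y_j$ vanish as well. So the distributions $\partial\varphi/\partial x_i$ are holomorphic functions. They are the derivatives $\partial f/\partial x_i$ of a holomorphic function $f$ on the chart. Multiplying the frame by $\exp(f)$ changes the weight to $\varphi-2\operatorname{Re}f$, which is independent of $x$.

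The ratio of two such frames has constant absolute value along plaques, so it is independent of $x$. Lemma \ref{bounded} shows that the holonomy is bounded. The last assertion follows from Siu's analyticity theorem.
\end{proof}

\section{Almost semipositive vector bundles}\label{s3}

Call a holomorphic vector bundle \emph{almost semipositive} if it has smooth Hermitian metrics $h_j$ whose curvatures are at least $-\epsilon_j\omega\otimes\mathrm{Id}$ in the sense of Griffiths, where $\epsilon_j\to0$. This property passes to quotient bundles, to exterior powers, and to pullbacks to compact manifolds.

\begin{lemma}\label{twist}
If $E$ is nef, then $E\otimes\det E$ is almost semipositive.
\end{lemma}

\begin{proof}
Let $r$ be the rank of $E$, and let $\varpi:\mathbb P(E)\to X$ be the projection. Fix a curvature form $\Theta_0$ of $\OO(1)$ which is positive on the fibers, and a constant $C$ with $\Theta_0+C\varpi^*\omega>0$. By nefness there are curvature forms $\Theta_\epsilon\geq-\epsilon(\Theta_0+C\varpi^*\omega)$. Then $(\Theta_\epsilon+2\epsilon\Theta_0)/(1+2\epsilon)$ is a curvature form of $\OO(1)$ bounded below by $-2C\epsilon\,\varpi^*\omega$.

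Consider the corresponding $L^2$ metric on
$$
\varpi_*\big(K_{\mathbb P(E)/X}\otimes\OO(r+1)\big)=E\otimes\det E .
$$
Cover $X$ by finitely many coordinate balls. Over each of them, Berndtsson's theorem \cite[Theorem 1.2]{Be} shows that this metric becomes semipositive after multiplication by $e^{-C'\epsilon|z|^2}$, where $C'$ is independent of $\epsilon$.
\end{proof}

\begin{lemma}\label{limit}
Let $W$ be almost semipositive, let $L$ be a line bundle, and let $\sigma$ be a nonzero holomorphic section of $W^*\otimes L$. Then $L$ has a psh weight whose Lelong number is at least $1$ at every zero of $\sigma$.
\end{lemma}

\begin{proof}
Write $\sigma=\sigma_e\otimes e$ in a frame $e$ of $L$. The functions $w_j=\log|\sigma_e|^2_{h_j^*}$ define weights on $L$ with $\ddb w_j\geq-\epsilon_j\omega$. Their Lelong numbers are at least $1$ at the zeros of $\sigma$. Add constants to them so that their differences from a fixed smooth weight have supremum zero. Then a subsequence converges in $L^1$ to a psh weight. Lelong numbers are upper semicontinuous under this convergence.
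\end{proof}

In particular, a nef line bundle has a psh weight.

\begin{proposition}\label{zeros}
Let $W$ be almost semipositive, let $L$ be a foliated line bundle with bounded holonomy, and let $\sigma$ be a holomorphic section of $W^*\otimes L$.
\begin{enumerate}
\item[\rm(1)] The zero set of $\sigma$ is invariant.
\item[\rm(2)] If $\sigma\neq0$, then on some invariant modification the pullback of $\sigma$ is the product of the equation of an invariant effective divisor and a nowhere vanishing section.
\item[\rm(3)] For any smooth metric, and any compact subset of a chart, there is a constant $C$ such that $|\sigma(x,y)|\leq C|\sigma(x',y)|$ whenever $(x,y)$ and $(x',y)$ lie in that subset.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $\sigma\neq0$. We prove (1) by induction on $\dim X$. By Lemmas \ref{limit} and \ref{weights}, the zeros of $\sigma$ lie in a proper invariant analytic subset. If that subset is empty, there is nothing more to prove. Otherwise, let $Z$ be any of its irreducible components.

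By (B), there is a resolution $\widetilde Z\to Z$ in which $\widetilde Z$ is an invariant submanifold of an invariant modification of $X$. The foliation on $\widetilde Z$ is normal by Lemma \ref{normal}. By induction, the zero set of the pullback of $\sigma$ to $\widetilde Z$ is invariant. The map $\widetilde Z\to Z$ is surjective and takes leaves onto leaves. This proves (1).

For (2), let $J$ be the smallest ideal which contains the components of $\sigma$ and is stable under differentiation along $\F$. By (A), it is coherent and is locally generated by the Taylor coefficients in $x$ of these components. By (B), there is an invariant modification $\pi$ on which $J$ generates the ideal of an invariant divisor $D$. Write $\pi^*\sigma=s_D\sigma'$, where $s_D$ is the equation of $D$ and
$$
\sigma'\in H^0\big(\pi^*W^*\otimes\pi^*L\otimes\OO(-D)\big).
$$
We may take the local equations of $D$ to be independent of $x$. Then the Taylor coefficients of $\sigma'$ generate the unit ideal, so $\sigma'$ does not vanish identically on any plaque. The line bundle $\pi^*L\otimes\OO(-D)$ is foliated with bounded holonomy. Hence (1) implies that $\sigma'$ has no zeros.

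The inverse image of a chart under $\pi$ is the product of $\Delta^p$ with a modification of $\Delta^q$. Over a compact subset of the chart, $|\sigma'|$ is bounded above and away from zero. Since $D$ has local equations independent of $x$, statement (3) follows.
\end{proof}

We next take a limit of the metrics $h_j$ themselves. No foliation is involved in this step.

A field $H$ of positive semidefinite Hermitian forms on a holomorphic vector bundle will be called \emph{negatively curved} if $v\mapsto\log|v|_H^2$ is plurisubharmonic, or identically $-\infty$, on the total space. In a local trivialization, the convolutions of $H+\delta I$ are smooth Griffiths seminegative metrics that decrease to $H$; see \cite[Section 3]{BeP}. Consequently the exterior powers of $H$ are negatively curved too.

\begin{proposition}\label{sub}
Let $V\neq0$ be almost semipositive, and fix a smooth metric $h_0$ on it. Then there are
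\begin{itemize}
\item an integer $k\geq1$ and a line bundle $M$ with a psh weight $\varphi$,
\item a homomorphism $\sigma:M\to\Lambda^kV$ with decomposable values, whose zero set $\Sigma$ has codimension at least two, and
\item a negatively curved form $H\leq h_0^*$ on $V^*$,
\end{itemize}
with the following property. Let $S\subset V|_{X\setminus\Sigma}$ be the subbundle of rank $k$ defined by $\sigma$, so that $\det S=M$. Then $H$ descends to a negatively curved form on $S^*$ with determinant $e^\varphi$.
\end{proposition}

\begin{proof}
Rescale the dual metrics $H_j=h_j^*$ so that their traces with respect to $h_0^*$ have supremum $1$. On a coordinate ball, the forms $e^{C\epsilon_j|z|^2}H_j$ are negatively curved and uniformly bounded. Their entries are linear combinations of uniformly bounded plurisubharmonic functions. So a subsequence converges in $L^1$ and almost everywhere. The convolutions of the limit decrease to a negatively curved representative $H\leq h_0^*$. This representative is independent of the trivialization, because a plurisubharmonic function is determined by its values almost everywhere.

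The trace of $H_j$ is the squared norm of the holomorphic section $\mathrm{Id}$ of $V\otimes V^*$ for the metric $h_0\otimes H_j$. Hence $\ddb\log\operatorname{tr}H_j\geq-C\omega$, with $C$ independent of $j$. As these logarithms have supremum zero, they are bounded in $L^1$. Therefore $H\neq0$.

Let $k$ be the largest integer such that $\Lambda^kH$ is not identically zero. Then $H$ has rank $k$ almost everywhere. For almost every $z$ we have
$$
|w|^2_{\Lambda^kH}=|\langle w,a(z)\rangle|^2,\qquad w\in\Lambda^kV_z^*,
$$
for some nonzero decomposable vector $a(z)\in\Lambda^kV_z$. If $k=\operatorname{rank}V$, take $M=\det V$ and $\varphi=\log\det H$.

Suppose that $k<\operatorname{rank}V$, and let $\varpi:P\to X$ be the bundle of lines in $\Lambda^kV^*$. The function $\log|w|^2_{\Lambda^kH}$ defines a psh weight $\psi$ on $\OO_P(1)$. The set where $e^{-\psi}$ is not locally integrable is a proper analytic subset of $P$. By Fubini's theorem, it contains the hyperplane $\langle\,\cdot\,,a(z)\rangle=0$ of $P_z$ for almost every $z$. So it has an irreducible component $D$ of codimension one that maps onto $X$.

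By Skoda's integrability theorem, the Lelong number of $\psi$ along $D$ is at least $1$. By Siu's decomposition, $\psi-\log|s_D|^2$ is a psh weight on $\OO_P(1)\otimes\OO(-D)$. Restricting it to a general fiber shows that $D$ has degree one on the fibers. Thus $\OO(D)=\OO_P(1)\otimes\varpi^*M^*$ for a line bundle $M$ on $X$, and $s_D$ is a homomorphism $\sigma:M\to\Lambda^kV$. It does not vanish on any divisor, because $D$ is irreducible. The weight $\psi-\log|s_D|^2$ is constant on the fibers, so it is the pullback of a psh weight $\varphi$ on $M$. We have shown that
$$
|w|^2_{\Lambda^kH}=e^\varphi|\langle w,\sigma\rangle|^2 .
$$

It follows that $\sigma(z)$ is proportional to $a(z)$ almost everywhere, and hence is decomposable everywhere. If $v$ is a local holomorphic section of the annihilator of $S$, then the nonnegative plurisubharmonic function $|v|_H^2$ vanishes almost everywhere, and therefore everywhere. So $H$ descends to $S^*$. A local holomorphic splitting of $V^*\to S^*$ shows that the descended form is negatively curved. The last displayed identity gives its determinant.
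\end{proof}

At the points of $X\setminus\Sigma$ where $\varphi$ is finite, let $h$ be the metric on $S$ dual to $H$. Its eigenvalues with respect to $h_0|_S$ are at least $1$, and their product is $e^{-\varphi}|\sigma|_{h_0}^{-2}$. Thus
\begin{equation}\label{compare}
h_0|_S\ \leq\ h\ \leq\ e^{-\varphi}|\sigma|_{h_0}^{-2}\,h_0|_S .
\end{equation}

\section{Proof of Theorem \ref{main}}\label{s4}

Let $V$ be an almost semipositive bundle of rank $r\geq1$ such that $\det V$ is foliated with bounded holonomy. We shall find the first step of a filtration of $V$. Take $M$, $\varphi$, $\sigma$, $\Sigma$, $S$ and $H$ as in Proposition \ref{sub}, and let $h$ be the dual metric on $S$.

We may regard $\sigma$ as a section of $\Lambda^{r-k}V^*\otimes(\det V\otimes M^*)$. By Lemma \ref{limit}, the bundle $\det V\otimes M^*$ has a psh weight $w$ with Lelong numbers at least $1$ on $\Sigma$. Apply Lemma \ref{weights} to the weight $\varphi+w$ on $\det V$. It has two consequences.
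\begin{enumerate}
\item[\rm(1)] The set $\Sigma$ is contained in a proper invariant analytic subset $Z$.
\item[\rm(2)] The current $\ddb(\varphi+w)$ vanishes along $\F$. By positivity, so does $\ddb\varphi$.
\end{enumerate}
Using Lemma \ref{weights} again, we choose a frame of $M$ on each chart so that $\varphi=\varphi(y)$.

We need the Ohsawa--Takegoshi theorem with the optimal constant, due to B\l ocki \cite[Theorem 1]{Bl} and Guan and Zhou \cite{GZ}. Let $\Omega\subset\C^N$ be a pseudoconvex domain, and let $\Phi$ be plurisubharmonic on $\Delta\times\Omega$. The theorem says that every holomorphic function $f$ on $\{0\}\times\Omega$ has a holomorphic extension $F$ with
\begin{equation}\label{OT}
\int_{\Delta\times\Omega}|F|^2e^{-\Phi}\ \leq\ \pi\int_{\{0\}\times\Omega}|f|^2e^{-\Phi}.
\end{equation}

\begin{lemma}\label{parallel}
Every point of $X$ lies in a chart $U$ on which $V$ has holomorphic sections $s_1,\dots,s_k$ such that
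\begin{enumerate}
\item[\rm(1)] they form a frame of $S$ outside a proper analytic subset of $U$, and
\item[\rm(2)] their Gram matrix with respect to $h$ is almost everywhere equal to a function of $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a chart centered at the point, and let $T=\{0\}\times\Delta^q$. Since $Z$ is proper and invariant, it does not contain $T$. The kernel of $v\mapsto v\wedge\sigma$ on $V|_T$ is a coherent sheaf of rank $k$. Shrinking the chart, we choose sections $f_1,\dots,f_k$ of it that are generically independent.

The multiplier ideal of the plurisubharmonic function $2\varphi+\log|\sigma|^2$ on $T$ is nonzero; here $|\sigma|$ is computed in a local trivialization. Multiply the $f_i$ by a nonzero element of this ideal and shrink the chart again. By \eqref{compare}, we then have
$$
\int_T|f_i|_h^2\,e^{-\varphi}<\infty .
$$

Choose a nonzero holomorphic function on $T$ that vanishes on $Z\cap T$ and at the zeros of $f_1\wedge\cdots\wedge f_k$. Let $B$ be the complement of its zero set. The domain $U^\circ=\Delta^p\times B$ is pseudoconvex and disjoint from $Z$. The bundle $S|_{U^\circ}$ is topologically trivial, since it is trivial on $\{0\}\times B$. So it is holomorphically trivial \cite{Gr}. Fix a frame of it whose determinant is the chosen frame of $M$.

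The total space of $S^*|_{U^\circ}$ is now identified with $U^\circ\times\C^k$, and $\Phi(v)=|v|_H^2$ is plurisubharmonic on it. At every point where $\varphi$ is finite, a Gaussian integral gives
\begin{equation}\label{gauss}
\int_{\C^k}|\langle s,v\rangle|^2e^{-|v|_H^2}\,dv=\pi^k|s|_h^2\,e^{-\varphi},\qquad s\in S .
\end{equation}
Let $f$ be a linear combination of the $f_i$ with constant coefficients. Applying \eqref{OT} $p$ times, extend the function $\langle f,v\rangle$ to $U^\circ\times\C^k$. Then keep only the part of the extension that is linear in $v$. This does not increase the integral, because $\Phi$ is invariant under rotations $v\mapsto e^{\sqrt{-1}\theta}v$. By \eqref{gauss}, we obtain a holomorphic section $s$ of $S|_{U^\circ}$ extending $f$ such that
\begin{equation}\label{upper}
\int_{U^\circ}|s|_h^2\,e^{-\varphi}\ \leq\ \pi^p\int_B|f|_h^2\,e^{-\varphi}.
\end{equation}

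On the other hand, let $s$ be any holomorphic extension of $f$. The isomorphism $S=\Lambda^{k-1}S^*\otimes M$ gives $|s|_h=|s|_{\Lambda^{k-1}H}\,e^{-\varphi(y)/2}$. Hence $|s|_h$ is plurisubharmonic on each plaque of $U^\circ$ where $\varphi$ is finite. On such a plaque,
\begin{equation}\label{lower}
|f(y)|_h^2\ \leq\ \Big(\frac1{\pi^p}\int_{\Delta^p}|s(x,y)|_h\,dx\Big)^2\ \leq\ \frac1{\pi^p}\int_{\Delta^p}|s(x,y)|_h^2\,dx .
\end{equation}
So the extensions that satisfy \eqref{upper} are exactly those of minimal norm. For them, equality holds throughout \eqref{lower} for almost every $y$. Equality in the Cauchy--Schwarz inequality gives $|s(x,y)|_h=|f(y)|_h$ almost everywhere.

Let $s_i$ be a minimal extension of $f_i$. Minimality means orthogonality to all square integrable sections that vanish on $\{0\}\times B$. Therefore $\sum c_is_i$ is a minimal extension of $\sum c_if_i$ for all constants $c_i$. Now (2) follows by polarization.

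Finally, $h\geq h_0|_S$ and $\varphi$ is bounded above. So the $s_i$ are square integrable as sections of $(V,h_0)$, and they extend holomorphically to $U$. They satisfy (1) because the $f_i$ are generically independent.
\end{proof}

The next lemma assembles these local sections into a global object.

\begin{lemma}\label{lattice}
After an invariant modification, there are a foliated bundle $G$ of rank $k$ with bounded holonomy and a homomorphism $\iota:G\to V$ which is generically an isomorphism onto $S$. In parallel frames of $G$, the Gram matrix of $\iota^*h$ is almost everywhere equal to a function of $y$.
\end{lemma}

\begin{proof}
Let $s=(s_1,\dots,s_k)$ and $s'$ be two systems given by Lemma \ref{parallel}. On their common domain we have $s'=sA$ for a meromorphic matrix $A$. On almost every plaque both Gram matrices are constant. So each column of $A$, where it is holomorphic, has constant norm for a fixed Hermitian inner product. A holomorphic map of constant norm is constant. Hence $A$ is independent of $x$.

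On each chart $U$ consider the homomorphism
$$
\tau_U:V^*\longrightarrow\OO^k,\qquad v\longmapsto(\langle s_1,v\rangle,\dots,\langle s_k,v\rangle).
$$
Let $\K_U\subset\OO^k$ be the smallest submodule which contains the image of $\tau_U$ and is stable under differentiation along $\F$. Since $A$ is independent of $x$, its transpose identifies $\K_U$ with $\K_{U'}$ on overlaps. By (A), these modules glue to a coherent sheaf $\K$ of rank $k$ which is locally pulled back from the transversal. The $\tau_U$ glue to a homomorphism $V^*\to\K$ that is generically the projection $V^*\to S^*$.

The Fitting ideal $\mathrm{Fitt}_k(\K)$ is locally generated by functions of $y$. By (B), it becomes invertible on an invariant modification $\pi$. Then $\pi^*\K$ modulo torsion is locally free \cite[Part I, 5.4.3]{RG}. Locally it is a submodule of $\OO^k$ generated by sections independent of $x$, so it is a foliated bundle. Let $G$ be its dual, and let $\iota:G\to\pi^*V$ be the dual homomorphism.

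The image under $\iota$ of a parallel frame differs from $\pi^*s$ by a meromorphic matrix independent of $x$. This proves the assertion about the Gram matrix $Q$. With respect to smooth metrics, the singular values of $\iota$ lie locally between $C^{-1}|\Lambda^k\iota|$ and $C$. Together with \eqref{compare}, this shows that $\log\|Q^{\pm1}\|$ is locally integrable. By Lemma \ref{bounded}, $G$ has bounded holonomy.
\end{proof}

\begin{lemma}\label{first}
After an invariant modification, $S$ extends to a holomorphic subbundle of $V$ which is foliated with bounded holonomy.
\end{lemma}

\begin{proof}
Take $G$ and $\iota$ from Lemma \ref{lattice}. Regard $\Lambda^k\iota$ as a section of
$$
\Lambda^{r-k}V^*\otimes(\det V\otimes\det G^*).
$$
By Proposition \ref{zeros}(2), after a further invariant modification it is the product of the equation of an invariant divisor $D$ and a nowhere vanishing section. That section has decomposable values in $\Lambda^kV$. So it defines a subbundle of $V$ extending $S$, which we again call $S$. The homomorphism $\iota:G\to S$ is an isomorphism outside $D$.

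It remains to extend the partial connection across $D$. Let $P$ be the bundle of lines in $G$. Its foliation is normal by Lemma \ref{normal}, and $\OO_P(1)$ is foliated with bounded holonomy. The restriction of $\iota$ to the tautological line is a section over $P$ of
$$
V\otimes\OO_P(1)=\Lambda^{r-1}V^*\otimes\big(\det V\otimes\OO_P(1)\big).
$$
Apply Proposition \ref{zeros}(3) to it. In a parallel frame of $G$, on any compact subset of a chart of $X$, we get
$$
|\iota(x,y)v|\ \leq\ C\,|\iota(x',y)v|\qquad\text{for all }v\in\C^k .
$$
Therefore the maps
$$
\iota(x,y)\,\iota(0,y)^{-1}:S_{(0,y)}\longrightarrow S_{(x,y)},
$$
which are defined outside $D$, are locally bounded together with their inverses. By the Riemann extension theorem they extend to holomorphic isomorphisms on the whole chart.

Applying these isomorphisms to a frame of $S$ over $\{x=0\}$, we obtain holomorphic frames of $S$ that are parallel outside $D$. Their transition matrices are independent of $x$ by continuity, so $S$ is foliated. In these frames the Gram matrix of $h$ is a function of $y$. By \eqref{compare} and Lemma \ref{bounded}, the holonomy is bounded.
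\end{proof}

We now prove Theorem \ref{main} in a slightly more general form.

\begin{theorem}\label{general}
The conclusions of Theorem \ref{main} hold if $\F$ is normal, $E$ is nef, and $\det E$ is a foliated bundle with bounded holonomy. Moreover, every homogeneous polynomial of degree $d$ in the Chern classes of $\pi^*E$ is represented by a closed form which, in each chart, lies in the $d$-th power of the ideal generated by $dy_1,\dots,dy_q$.
\end{theorem}

\begin{proof}
By Lemma \ref{twist}, the bundle $V=E\otimes\det E$ is almost semipositive. Its determinant is foliated with bounded holonomy. After an invariant modification, Lemma \ref{first} gives a nonzero subbundle $S\subset V$ which is foliated with bounded holonomy. The quotient $V/S$ is almost semipositive, and its determinant $\det V\otimes\det S^*$ is again foliated with bounded holonomy. By induction on the rank, and Lemma \ref{normal}, we get a filtration of the required kind for a pullback of $V$. Tensoring with $(\det E)^*$ gives one for $\pi^*E$.

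The rest is Bott's vanishing argument \cite{Bo}. On each $E_i/E_{i-1}$, patch together the trivial connections of the parallel frames by a partition of unity. The transition matrices are holomorphic functions of $y$. So the connection matrices, and hence the curvature matrices, lie in the ideal generated by $dy_1,\dots,dy_q$. As a smooth bundle, $\pi^*E$ is the direct sum of the $E_i/E_{i-1}$. This proves the assertion about forms.

The $d$-th power of the ideal is zero for $d>q$. Since $\pi^*$ is injective on real cohomology, the corresponding polynomials in the Chern classes of $E$ vanish.
\end{proof}

Under the hypotheses of Theorem \ref{main}, the foliation is normal by Lemma \ref{normal}. The line bundle $\det E$ is nef, by Lemma \ref{twist}, and so it has a psh weight. By Lemma \ref{weights}(a), it is foliated with bounded holonomy. Theorem \ref{main} therefore follows from Theorem \ref{general}.

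\begin{remark}
The modification cannot be avoided, even when $X$ is projective. Let
$$
0\longrightarrow\OO\longrightarrow W\longrightarrow\mathcal I_a(-1)\longrightarrow0
$$
be a locally free extension on $\mathbb P^2$, where $a$ is a point. A nonzero linear form gives a nonzero nilpotent endomorphism $N:W\to\mathcal I_a(-1)\to\OO\to W$. Let $C=\C/(\mathbb Z+\tau\mathbb Z)$ be an elliptic curve. Let $E_t$ be the bundle on $C\times\mathbb P^2$ obtained from $W(l)$ by letting the two periods act by $\mathrm{Id}$ and $\mathrm{Id}+tN$. For large $l$ this bundle is nef when $t=0$, and hence for very general $t$.

Take $\F$ to be tangent to $C$. For $t\neq0$, the restriction of $E_t$ to a general leaf is the nonsplit extension of $\OO_C$ by $\OO_C$. So a filtration as in Theorem \ref{main} must begin with the line generated by the subsheaf $\OO(l)$. This subsheaf is saturated, but it is not a subbundle along $C\times\{a\}$.
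\end{remark}

\section{Proof of Theorem \ref{second}}

\begin{lemma}\label{tangent}
Let $X$, $\F$ and $E$ be as in Theorem \ref{general}. Let $Y\subset X$ be an irreducible analytic subset such that $T_zY\cap\F_z\neq0$ at every smooth point $z$ of $Y$. Then all Chern numbers of $E|_Y$ are zero.
\end{lemma}

\begin{proof}
Let $Z$ be the smallest invariant analytic subset containing $Y$. It is irreducible. Resolve it by (B), and apply Theorem \ref{general} to the resolution. We get a foliated manifold $Z'$ and a map $Z'\to Z$ which is an isomorphism outside a proper invariant analytic subset of $Z$. That subset does not contain $Y$, so $Y$ has a strict transform $Y'\subset Z'$.

Let $d=\dim Y$. At a general point of $Y'$, the restrictions of the forms $dy_i$ span a space of dimension less than $d$. Hence the representatives of the polynomials of degree $d$ given by Theorem \ref{general} restrict to zero on $Y'$.
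\end{proof}

Let $T$ be the curvature current of a psh weight on $\det E$. We claim that in each of the three cases of Theorem \ref{second} there is a smooth closed semipositive $(1,1)$-form $\beta$ such that
\begin{enumerate}
\item[(i)] the kernel of $\beta$ is a holomorphic subbundle $\F\subset TX$,
\item[(ii)] the de Rham class of $\beta/2\pi$ is integral, and
\item[(iii)] $T$ vanishes along $\F$.
\end{enumerate}
Note that if (i) holds and $\F\neq0$, then $\F$ is a Riemannian foliation. Indeed, since $\beta$ is closed, $\F$ is involutive and $\beta$ defines a holonomy invariant metric on $TX/\F$.

In case (1), take $\beta$ to be the given curvature form. Then (iii) follows from Lemma \ref{weights}(a).

In case (2), let $G$ be a connected complex Lie group acting holomorphically and transitively on $X$. For a smooth compactly supported probability measure $\mu$ on $G$, set
$$
\beta_\mu=\int_Gg^*T\,d\mu(g).
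$$
This is a closed semipositive form in the de Rham class of $T$. It is smooth because the action is transitive. Let $\F$ be the intersection of the kernels of all the $\beta_\mu$. It is invariant under $G$, so it is a holomorphic subbundle. By compactness, $\F$ is the intersection of finitely many of these kernels. Let $\beta$ be the average of the corresponding forms. Then (i) and (ii) hold. So does (iii), because $T$ is a weak limit of forms $\beta_\mu$.

In case (3), take $\beta$ to be the given exact form. The positive measure $T\wedge\beta^{n-1}$ has total mass zero by Stokes' theorem. This gives (iii), and the claim is proved.

Now let $Y\subset X$ be irreducible of dimension $d>0$. Suppose first that $\beta|_Y$ is degenerate at every smooth point of $Y$. Since $\beta$ is semipositive, this means that $T_zY\cap\F_z\neq0$ at all these points. By (iii) and Lemma \ref{weights}(c), the bundle $\det E$ is foliated with bounded holonomy. So all Chern numbers of $E|_Y$ vanish by Lemma \ref{tangent}. In case (3) we are always in this situation, because $\int_Y\beta^d=0$.

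Suppose next that $\beta|_Y$ is positive definite at some smooth point. By (ii), the form $\beta$ is the curvature of a Hermitian holomorphic line bundle. Siu's solution of the Grauert--Riemenschneider conjecture \cite{Si}, applied to a resolution of $Y$, shows that $Y$ is Moishezon. Hence there is a bimeromorphic holomorphic map from a projective manifold onto $Y$. The pullback of $E$ to that manifold is nef, and \eqref{FL} follows from \cite[Theorem 2.5]{DPS}. This proves Theorem \ref{second}.

\begin{remark}
The argument for case (3) applies to any Riemannian foliation by curves whose transverse volume form is exact. It shows that every nef bundle on such a manifold $X$ has zero Chern numbers on $X$. An example is a holomorphic principal elliptic bundle with non-torsion characteristic class over an arbitrary compact complex manifold.
\end{remark}

\end{document}
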